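\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\core}{\mathfrak{c}(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short construction of defining functions for unbounded strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
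Harz, Shcherbina and Tomassini proved that a strictly pseudoconvex domain $\Omega$ with smooth boundary in a complex manifold, relatively compact or not, has a bounded global defining function which is strictly plurisubharmonic off the core of $\Omega$. We give a short elementary proof. Let $r$ be any smooth function that cuts out $\Omega$ transversally. We show that $\exp(r/\eps^2)$ is strictly plurisubharmonic on the entire set $\{\abs{r}\le\eps^2\}$ for a suitable small positive function $\eps$. The theorem then follows by taking one smooth maximum.\par}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns plurisubharmonic defining functions for a strictly pseudoconvex domain $\Omega$ with smooth boundary $b\Omega$ in a complex manifold $\M$. The boundary may be noncompact, and $\M$ need not be Stein. Following Harz, Shcherbina and Tomassini \cite{HST14}, by a \emph{global defining function} for $\Omega$ we mean a function $\varphi$ that meets three requirements:

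\medskip
\begin{tabular}{cl}
(I) & $\varphi\colon U\to\R$ is smooth, where $U\subset\M$ is open and contains $\overline\Omega$. \\[1ex]
(II) & The Levi form of $\varphi$ is semipositive on $U$ and positive definite near $b\Omega$. \\[1ex]
(III) & The set $\{\varphi<0\}$ equals $\Omega$, and $d\varphi$ has no zeros on $b\Omega$.
\end{tabular}
\medskip

\noindent One cannot ask in (II) for positive definiteness on all of $U$, even when $\M=\C^2$.

\begin{example}[\cite{HST14}]
For generic $C\in\R$, the domain $\{\log\abs{w}+\abs{z}^2+\abs{w}^2<C\}$ in $\C^2$ is smoothly bounded and strictly pseudoconvex. It contains the line $\{w=0\}$, and Liouville's theorem forces each of its global defining functions to be constant there.
\end{example}

The obstruction is recorded by the following set, introduced in \cite{HST14}. For later work on it see \cite{PS19} and \cite{Sl21}.

\begin{definition}
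A point $z\in\Omega$ belongs to the \emph{core} $\core$ if no smooth plurisubharmonic function on $\Omega$ with a finite upper bound is strictly plurisubharmonic at $z$.
\end{definition}

Our aim is a new proof of the main result of \cite{HST14} (see also \cite{HST17}; all numbered references are to \cite{HST14}).

\begin{maintheorem}[Harz--Shcherbina--Tomassini]
Let $\M$ be a complex manifold and let $\Omega\subset\M$ be a strictly pseudoconvex domain with smooth boundary. Then $\Omega$ has a bounded global defining function $\varphi\colon U\to\R$ which is strictly plurisubharmonic at each point of $U\setminus\core$.
\end{maintheorem}

For compact $b\Omega$ there is a classical way to construct a global defining function. One takes a smooth function $r$ which cuts out $\Omega$ and notes that $e^{Cr}-1$ is strictly plurisubharmonic near $b\Omega$ for a large constant $C$ (see, for example, \cite[Chapter II]{Ra86}). A smooth maximum with a negative constant close to $0$ then extends this function to $\Omega$. Harrington and Raich \cite{HR13} carried this out for unbounded domains in $\C^n$ under uniformity assumptions on the boundary. In general both steps break down. No single $C$ need work along all of $b\Omega$. Moreover, even if a defining function is strictly plurisubharmonic near $b\Omega$, each of its negative level sets may leave the region where this holds.

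We know of two proofs in the general case, both given in \cite{HST14}. The first one (Theorems 2.1 and 2.2) sums local plurisubharmonic functions whose boundary values add up to $1$. It requires a partition of unity built so that its members stay smooth after composition with the inverse of $e^{-1/t}$. The second one (Theorem 2.2$'$) uses smooth solutions of the complex Monge--Amp\`ere equation, defining functions with prescribed gradient, and Richberg's smoothing. In both cases the Main Theorem is then reached by gluing once for each point outside the core, summing a series on $\overline\Omega$, and extending the sum across $b\Omega$. A recent construction of Pawlaschyk \cite[Lemma 4.13]{Pa26} also patches local solutions of Dirichlet problems, and it yields continuous functions.

We show that the classical argument works in full generality once the constant $C$ is replaced by a function $1/\eps^2$. For a suitable $\eps$, the function $\exp(r/\eps^2)$ is strictly plurisubharmonic on all of $\{\abs{r}\le\eps^2\}$, that is, wherever its value lies between $1/e$ and $e$. This removes both difficulties at once, and the proof is a single computation of a Levi form. No local plurisubharmonic functions have to be patched, and an arbitrary partition of unity suffices. Apart from calculus, we use only the maximum principle for subharmonic functions.

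The note is arranged as follows. In Section \ref{sec_boundary} we fix the notation and prove the statement about $\exp(r/\eps^2)$, Theorem \ref{thm_collar}, which is the new ingredient. In Section \ref{sec_global} we deduce the Main Theorem. The remaining ingredients are known. We prove them as well, and name their sources as they occur. The results of \cite{HST14} on $q$-pseudoconvex domains and on complex spaces are not treated here.

\section{Existence of global defining functions}

\subsection{Defining functions near the boundary}\label{sec_boundary}

Manifolds are second countable, and smooth means $\mathcal C^\infty$. For a smooth real function $f$ and a holomorphic tangent vector $\xi$ at $z\in\M$ we write, in local coordinates,
\[
(\partial f)_z(\xi)=\sum_j\frac{\partial f}{\partial z_j}(z)\,\xi_j,\qquad
\Lev(f)(z,\xi)=\sum_{j,k}\frac{\partial^2f}{\partial z_j\partial\bar z_k}(z)\,\xi_j\bar\xi_k .
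\]
When $(z,\xi)$ is fixed, we abbreviate these numbers to $\partial f$ and $\Lev(f)$. The product and chain rules read
\begin{equation}\label{equ_rules}
\begin{split}
\Lev(fg)&=f\Lev(g)+g\Lev(f)+2\re\big(\partial f\,\overline{\partial g}\big),\\
\Lev(\kappa\circ f)&=\kappa'(f)\Lev(f)+\kappa''(f)\,\abs{\partial f}^2 .
\end{split}
\end{equation}
A continuous function $\psi$ is strictly plurisubharmonic if, in coordinates near each point, $\psi-c\norm{z}^2$ is plurisubharmonic for some $c>0$. For smooth $\psi$ this says that the Levi form is positive definite.

From now on $\Omega$ is as in the Main Theorem, and the hypotheses have the same meaning as in \cite{HST14}. Thus near each boundary point $\Omega$ can be written as $\{\psi<0\}$ with $\psi$ continuous and strictly plurisubharmonic, and also as $\{\tilde r<0\}$ with $\tilde r$ smooth and $d\tilde r\ne0$. Combine the functions $\tilde r$, the constant $-1$ on $\Omega$ and the constant $1$ on $\M\setminus\overline\Omega$ by a partition of unity. This gives a smooth function $r\colon\M\to\R$ with
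\begin{equation}\label{equ_r}
\Omega=\{r<0\},\qquad b\Omega=\{r=0\},\qquad dr\ne0\ \text{ on } b\Omega .
\end{equation}
The last property holds because at a boundary point every $d\tilde r$ is a positive multiple of the outward conormal. We fix any $r$ satisfying \eqref{equ_r}.

The next proposition is the usual Levi condition. A reader who takes that condition as the definition of strict pseudoconvexity may skip it. The plan of the proof is that of \cite[Proposition 2.1]{HST14}, with one barrier in place of a family of barriers.

\begin{proposition}\label{thm_levi}
If $p\in b\Omega$, $\xi\neq0$ and $(\partial r)_p(\xi)=0$, then $\Lev(r)(p,\xi)>0$.
\end{proposition}

\begin{proof}
Take coordinates centred at $p$ and let $\psi$ be as above, so that $\psi(0)=0$ and $\psi\le0$ on $\overline\Omega$. After scaling $\psi$, we may assume that $\psi-2\norm{z}^2$ is plurisubharmonic near $0$. Let $g=r-Cr^2$, with $C>0$ so large that $\Delta g(0)=\Delta r(0)-2C\norm{\nabla r(0)}^2<0$. Choose a ball $B$ about $0$ such that, near $\overline B$, these properties of $\psi$ hold, $\Delta g<0$, and $g$ has the same sign as $r$.

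The function $w=\psi-\norm{z}^2$ is subharmonic, and it is negative on $bB\cap\overline\Omega$. Hence $g>0$ on the compact set $bB\cap\{w\ge0\}$, and so $w\le Ag$ on $bB\setminus\Omega$ for some $A>0$. On $\overline B\cap b\Omega$ we have $w\le0=Ag$. The maximum principle for $w-Ag$ gives $w\le Ag\le Ar$ on $B\setminus\overline\Omega$. Therefore
\begin{equation}\label{equ_barrier}
\psi-\norm{z}^2\le A\max(r,0)\quad\text{on }B .
\end{equation}

By Taylor's formula, $r(z)=2\re\big((\partial r)_0(z)+Q(z)\big)+\Lev(r)(0,z)+o(\norm{z}^2)$ with a holomorphic quadratic form $Q$. Choose $\nu$ with $(\partial r)_0(\nu)=-Q(\xi)$ and put $f(\lambda)=\lambda\xi+\lambda^2\nu$ for small $\lambda\in\C$. Then $r(f(\lambda))=\Lev(r)(0,\xi)\abs{\lambda}^2+o(\abs\lambda^2)$. If $\Lev(r)(0,\xi)\le0$, then \eqref{equ_barrier} yields
\[
\psi(f(\lambda))-2\norm{f(\lambda)}^2\le-\norm{\xi}^2\abs\lambda^2+o(\abs\lambda^2).
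\]
The left side is subharmonic and vanishes at $\lambda=0$. It would have a strict local maximum there, which is impossible.
\end{proof}

We now come to the main step.

\begin{theorem}\label{thm_collar}
There is a smooth function $\eps\colon\M\to(0,\infty)$ such that $\exp(r/\eps^2)$ is strictly plurisubharmonic at every point of $\{\abs r\le\eps^2\}$.
\end{theorem}

\begin{proof}
Fix a hermitian metric on $\M$. Throughout the proof $\xi$ is a unit vector at $z$. For a smooth function $f$, let $\norm f_z$ be the maximum over all such $\xi$ of the numbers $\abs{f(z)}$, $\abs{(\partial f)_z(\xi)}$ and $\abs{\Lev(f)(z,\xi)}$. For $\eta>0$ put
\[
H_\eta(z,\xi)=\Lev(r)(z,\xi)+\frac{\abs{(\partial r)_z(\xi)}^2}{2\eta^2}-24\eta^2 .
\]

\medskip
\noindent\textsc{Step 1.} {\it Let $\eps$ be any smooth positive function and let $s=r/\eps^2$. At a point $z$ where $\abs{s}\le1$ and $\norm\eps_z\le\eta$, we have $\eps^2e^{-s}\Lev(e^s)\ge H_\eta$.}

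\smallskip
Write $a=\eps\,\partial s$ and $b=2\,\partial\eps$. Differentiating $r=\eps^2s$ gives
\[
\partial r=\eps(a+sb),\qquad \Lev(r)=\eps^2\Lev(s)+s\Lev(\eps^2)+2\re(a\bar b).
\]
Consequently
\begin{equation}\label{equ_identity}
\eps^2e^{-s}\Lev(e^s)=\eps^2\Lev(s)+\abs a^2=\Lev(r)+\abs{a-b}^2-\abs b^2-s\Lev(\eps^2).
\end{equation}
Here $\abs b^2\le4\eta^2$ and $\abs{s\Lev(\eps^2)}\le2\eps\abs{\Lev(\eps)}+2\abs{\partial\eps}^2\le4\eta^2$. The inequality $\abs{x-y}^2\ge\frac12\abs x^2-\abs y^2$ shows that
\[
\abs{a-b}^2=\Big\lvert\frac{\partial r}{\eps}-(1+s)b\Big\rvert^2\ge\frac{\abs{\partial r}^2}{2\eta^2}-16\eta^2 .
\]
Inserting the three bounds into \eqref{equ_identity} proves the claim.

\medskip
\noindent\textsc{Step 2.} {\it For each compact $K\subset\M$ there is $\eta>0$ such that $H_\eta(z,\xi)>0$ whenever $z\in K$ and $\abs{r(z)}\le\eta^2$.}

\smallskip
The sets $\{(z,\xi): z\in K,\ \abs{r(z)}\le\eta^2,\ H_\eta(z,\xi)\le0\}$ are compact and shrink as $\eta$ decreases. A pair lying in all of them would satisfy $r(z)=0$, $(\partial r)_z(\xi)=0$ and $\Lev(r)(z,\xi)\le0$, contrary to Proposition \ref{thm_levi}. So one of these sets is empty.

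\medskip
\noindent\textsc{Step 3.} {\it The choice of $\eps$.}

\smallskip
Let $\{\chi_j\}_{j\ge1}$ be a smooth partition of unity on $\M$ whose supports $K_j$ are compact and form a locally finite family. Let $\eta_j$ be the number that Step 2 gives for $K_j$. Choose $c_j>0$ with $c_j\norm{\chi_j}_z\le2^{-j}\eta_j$ for all $z$, and set $\eps=\sum_jc_j\chi_j$. This function is smooth and positive.

Suppose that $\abs{r(z)}\le\eps(z)^2$. Among the finitely many $j$ with $z\in K_j$, let $k$ be one for which $\eta_j$ is largest. Then
\[
\norm\eps_z\le\sum_{j:\,z\in K_j}2^{-j}\eta_j\le\eta_k ,
\]
and in particular $\abs{r(z)}\le\eta_k^2$. Steps 1 and 2 give $\eps^2e^{-s}\Lev(e^s)\ge H_{\eta_k}>0$ at $(z,\xi)$ for every $\xi$.
\end{proof}

\noindent\textbf{Remarks.} 1) Writing the denominator as a square is a familiar device for handling cut-off functions. With a denominator $\delta$, the term $\abs b^2$ in \eqref{equ_identity} reads $\abs{\partial\delta}^2/\delta$. For $\delta=\eps^2$ this is $4\abs{\partial\eps}^2$, which Step 3 makes small.

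\smallskip
\noindent 2) Functions of the form $Fr+Qr^2$ with variable coefficients $F$ and $Q$ appear in \cite[Lemma 2.3]{HST14}. There the Levi form is estimated on $b\Omega$, so positivity is obtained on an unspecified neighbourhood of the boundary. What matters in Theorem \ref{thm_collar} is that positivity holds on the whole region between two level sets of the function itself.

\subsection{Global defining functions and the core}\label{sec_global}

The following lemma provides what \cite{HST14} calls a minimal function. The argument by countable sums is standard; it is used in \cite{HST14} and, for exhaustion functions, in \cite{ST04}.

\begin{lemma}\label{thm_minimal}
There is a smooth plurisubharmonic function $u\colon\Omega\to[-3,-2]$ which is strictly plurisubharmonic on $\Omega\setminus\core$.
\end{lemma}

\begin{proof}
For a smooth plurisubharmonic function $w\le0$ on $\Omega$, let $P(w)$ be the open set on which its Levi form is positive definite. The union of all these sets is $\Omega\setminus\core$. By second countability, it is already the union of a sequence $P(w_1),P(w_2),\ldots$ Choose $0<t_j\le2^{-j}$ so small that $\sum_jt_je^{w_j}$ converges locally uniformly on $\Omega$ with all derivatives. Since $0<e^{w_j}\le1$ and $\Lev(e^{w_j})\ge e^{w_j}\Lev(w_j)$, the function $u=-3+\sum_jt_je^{w_j}$ has the required properties.
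\end{proof}

It remains to take a smooth maximum of the two functions constructed so far. This is the usual gluing (see \cite[Lemma I.5.18]{De}); it is used in a similar way in Remark 4 after the Main Theorem in \cite{HST14}.

\begin{proof}[Proof of the Main Theorem]
Take $\eps$ from Theorem \ref{thm_collar} and $u$ from Lemma \ref{thm_minimal}, and put
\[
\rho=8\big(\exp(r/\eps^2)-1\big),\qquad U=\{\rho<1\}.
\]
Then $\Omega=\{\rho<0\}$, $\overline\Omega\subset U$, and $d\rho=8\eps^{-2}dr\ne0$ on $b\Omega$. If $\abs\rho\le4$, then $\abs{r/\eps^2}\le\log2<1$. Hence $\rho$ is strictly plurisubharmonic at every point of $\{\abs\rho\le4\}$.

Let $\kappa\colon\R\to\R$ be a smooth convex function with $\kappa(t)=0$ for $t\le-1$ and $\kappa(t)=t$ for $t\ge1$. Then $\kappa\ge0$ and $0\le\kappa'\le1$. Define
\[
\varphi=\begin{cases}u+\kappa(\rho-u)&\text{on }\Omega,\\ \rho&\text{on }\{\abs\rho<1\}.\end{cases}
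\]
These two open sets cover $U$. On their intersection $\rho-u>1$, so the formulas agree. Thus $\varphi$ is smooth on $U$, and it equals $\rho$ on the neighbourhood $\{\abs\rho<1\}$ of $U\setminus\Omega$. At the other points of $U$ we have $\rho\le-1$, and therefore
\[
-3\le u\le\varphi\le u+\kappa(-1-u)=-1 .
\]
It follows that $-3\le\varphi<1$ on $U$, that $\{\varphi<0\}=\Omega$, and that $d\varphi\ne0$ on $b\Omega$. Also, $\varphi$ is strictly plurisubharmonic on $\{\abs\rho<1\}$, which contains $b\Omega$.

On $\Omega$ the chain rule \eqref{equ_rules} gives, with $\kappa'$ evaluated at $\rho-u$,
\[
\Lev(\varphi)\ge(1-\kappa')\Lev(u)+\kappa'\Lev(\rho).
\]
Where $\kappa'>0$, we have $\rho>u-1\ge-4$, so the right side is positive definite. Where $\kappa'=0$, the right side is $\Lev(u)$, which is semipositive, and positive definite off $\core$. So $\varphi$ is plurisubharmonic on $U$ and strictly plurisubharmonic on $U\setminus\core$.
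\end{proof}

\noindent\textbf{Remarks.} 1) A global defining function is negative on $\Omega$, so it is not strictly plurisubharmonic at any point of $\core$. Hence $\core$ is exactly the set of points of $\Omega$ at which no global defining function is strictly plurisubharmonic. This is \cite[Lemma 2.2]{HST14}, obtained here as a consequence of the Main Theorem rather than as a step in its proof.

\smallskip
\noindent 2) Let $V$ be any open neighbourhood of $b\Omega$. In Step 3 we may decrease the $\eta_j$ until $K_j\cap\{\abs r\le\eta_j^2\}\subset V$. Then $\{\abs r\le\eps^2\}\subset V$, so on $\Omega\setminus V$ we have $\rho<-4$ and $\varphi=u$. Thus any function as in Lemma \ref{thm_minimal} can be turned into a global defining function without changing it on $\Omega\setminus V$.

\smallskip
\noindent 3) Only two derivatives of $r$ were used. If $b\Omega$ is of class $\mathcal C^k$ with $k\ge2$, the same proof gives a function $\varphi$ of class $\mathcal C^k$.

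\end{document}
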